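# Localization Games, Hidden Memory and Path-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether $k$ cops can locate an invisible moving robber on a graph by means of distance queries. The problem is known to be NP-hard when $k$ is part of the input. It has been conjectured that the least sufficient number of cops always succeeds within a linear number of rounds.

We prove that the problem is EXPTIME-complete for every fixed $k\ge 8$, even on graphs of diameter two and bounded path-width. On such graphs the game can last $2^{\Omega(|G|)}$ rounds, which refutes the conjecture. Moreover, unconditionally, no algorithm decides the winner in time $2^{o(|G|)}$. Both bounds are tight up to the constant in the exponent.

Our starting point is the observation of Puchala and Rabinovich that games with imperfect information stay hard on structurally simple arenas. We use this simplicity as a resource. A few cops can sweep such an arena when they have nothing else to do, but must play the hard game on it when a gadget of constant size keeps them busy.

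## 1 Introduction

Pursuit games on graphs model the search for a moving target. Often the searchers cannot see the target and have to rely on measurements, for example the strength of a signal at a few receivers. The *localization game* is a standard model of this situation. In every round the cops probe $k$ vertices and learn the distance from each of them to the robber, who may then move along an edge. The cops win once the answers determine his vertex.

The game goes back to Seager [14] and Carraher et al. [6]. The version with several cops is due to Haslegrave, Johnson and Koch [8] and to Bosek et al. [5]. The least number of cops that win on $G$ is the *localization number* $\zeta(G)$. See [4] for a survey and [9] for a recent variant.

Several related games are well understood algorithmically. The classical game with a visible robber is EXPTIME-complete [11], but solvable in polynomial time for every fixed number of cops [3]. The hunters and rabbit game, in which the searchers receive no answers, was recently shown to be PSPACE-complete [2].

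For localization, Bosek et al. [5] proved NP-hardness on graphs of diameter two, with $k$ part of the input. They also showed that $\zeta$ is bounded by the path-width. To our knowledge no stronger lower bound is known, and none at all for a fixed number of cops. On the length of the game, Behague et al. [1] conjectured that $\zeta(G)$ cops always win within $O(|G|)$ rounds. They proved this *localization capture time conjecture* for classes such as trees and interval graphs.

Tracking the knowledge of the cops by Reif's powerset construction [13] gives exponential upper bounds on both the running time and the number of rounds. We ask whether they can be improved.

1. Can the winner be determined efficiently, at least if the number of cops is fixed and the graph is structurally simple?
2. If the cops win, can they win quickly?

For general games with imperfect information, Puchala and Rabinovich [12, Section 3] showed that structural simplicity does not help. In their reduction one player writes down a computation, while the opponent secretly memorizes a short piece of it and checks it later. The arena consists of a narrow main part with narrow checking parts attached, so it has bounded path-width. The configuration of the machine is stored in the set of positions that the first player considers possible.

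This construction does not apply to localization as it stands. Edges are undirected, the robber may stay where he is, and the cops may probe any vertex. They also cannot discard a possible position of the robber. They can only separate it from the others, and must then win in both cases. We use the small path-width of the arena to overcome this last difficulty.

**Organization and results.** Section 2 introduces the games. In Section 3 we adapt the construction of [12] to a game on automata over a binary alphabet, with arenas of linear size and path-width at most three. Section 4 contains the main construction, which turns such an automaton into an instance of the localization game by adding a constant number of vertices. In Section 5 we answer both questions negatively for every fixed $k\ge8$. The problem is EXPTIME-complete on graphs of diameter two and bounded path-width (Theorem 11), and the capture time can be $2^{\Omega(|G|)}$ (Theorem 12).

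## 2 Preliminaries

Graphs are finite, simple and undirected, and $|G|$ is the number of vertices of $G$. We write $N_G[X]$ for the set consisting of $X$ and all its neighbors.

A *path decomposition* is a sequence of vertex sets, called bags, such that every edge lies in some bag and every vertex lies in a nonempty interval of bags. The *path-width* is the least possible maximum bag size minus one. A bag that introduces no new vertex can be deleted, so at most $|G|$ bags are needed.

### 2.1 The localization game

The game is played on a connected graph $G$. The robber secretly chooses a starting vertex. In each round the cops choose a *probe set* $S$ of at most $k$ vertices and learn the distance from every $s\in S$ to the robber. They win if only one current vertex of the robber is consistent with all answers so far. Otherwise he stays or moves to a neighbor. A winning strategy for the cops must succeed against every walk of the robber.

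The *capture time* of $G$ is the least number of rounds within which $\zeta(G)$ cops can guarantee a win.

### 2.2 Powerset construction

A probe set $S$ partitions $V(G)$ into *classes* of vertices with the same distances to all elements of $S$. A position of the *powerset game* is a set $K\subseteq V(G)$, the *territory*. Initially $K=V(G)$. The cops choose $S$, and the robber chooses a *cell*, that is, a nonempty intersection $C$ of $K$ with a class. If $|C|=1$, the cops win. Otherwise the next territory is $N_G[C]$.

**Lemma 1.** *The localization game and the powerset game are equivalent, round for round. The winner can be determined in time $2^{O(|G|)}$. If $k$ cops win, they win within $2^{|G|}$ rounds.*

*Proof.* By induction, the current cell is the set of endpoints of the walks that are consistent with all answers. Hence every finite play of the powerset game is realized by a walk, and by König's lemma so is every infinite play.

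The powerset game is a reachability game with at most $2^{|G|}$ territories and at most $2^{|G|}$ probe sets. Backward induction solves it. If the cops win, it yields a strategy under which no territory repeats. ∎

From now on we work with the powerset game.

### 2.3 Mortality games

An *automaton* is a tuple $\mathcal A=(P_0,P_1,I,\Delta)$ with disjoint finite sets of states $P_0,P_1$, a nonempty set $I\subseteq P_0$ of initial states, and transitions
$$\Delta\subseteq (P_0\times\{0,1\}\times P_1)\cup(P_1\times\{0,1\}\times P_0).$$
For a set $D$ of states and a word $w$, let $Dw$ be the set of states reachable from $D$ by reading $w$.

In the *mortality game*, Players 0 and 1 alternately append a letter to an initially empty word $w$, and Player 0 begins. Player 0 wins as soon as $Iw=\emptyset$. For $\ell\le\infty$, Player 1 *survives $\ell$ letters* if he can ensure that $Iw\ne\emptyset$ whenever $|w|\le \ell$. This is a finite reachability game, so either Player 0 wins or Player 1 survives forever.

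The graph $H(\mathcal A)$ has the states and transitions as vertices, and each transition is adjacent to its source and its target. We call $\mathcal A$ *thin* if $H(\mathcal A)$ has path-width at most three.

## 3 Hidden memory on simple graphs

We use one-tape alternating Turing machines in the following normal form. In every step the existential player chooses a bit $e$, then the universal player chooses a bit $o$, and the two bits determine the transition. Halting configurations repeat forever. An input is accepted if the existential player can force an accepting state.

By [7], for $s(n)\ge n$, alternating space $O(s(n))$ equals deterministic time $2^{O(s(n))}$. In particular, alternating polynomial space equals EXPTIME.

The next theorem is a version of the hardness result of [12]. The idea of checking a computation by guessing the place of an error is older and goes back to Meyer and Stockmeyer [15] and Reif [13]. We give a full proof because we need a fixed alphabet and linear size.

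**Theorem 2.** *Fix an alternating machine $M$. Given an input $x$ and a number $n\ge2$ in unary such that $M$ on $x$, including the input, stays within $n-1$ cells, one can construct in polynomial time a thin automaton with $O(n)$ states and transitions such that the following holds.*

1. *If $M$ accepts $x$, then Player 0 wins the mortality game.*
2. *If the universal player can keep the first $\ell\le\infty$ configurations non-accepting, then Player 1 survives $\ell$ letters.*

*Proof.* Informally, the players write down a computation of $M$. A run of the automaton stays on a main cycle until an accepting symbol appears. It may also leave the cycle to look for an error, and it lives forever if it finds one.

**Encoding.** Let $A$ be the usual alphabet of configurations, in which the symbol under the head also carries the state. Add a separator $\#$ to $A$. A symbol is *accepting* if it carries an accepting state.

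We cut the word $w$ into *blocks* $B_1,B_2,\dots$ of a sufficiently large constant even length $\beta$. Fix a surjection from $\{0,1\}^{\beta/2}$ onto $A\times\{0,1\}$ whose first component is accepting exactly if the first bit is 1. The bits that Player 0 contributes to a block $B$ then determine a symbol $a(B)$ and a bit $e(B)$. Let $o(B)$ be the last bit of $B$, which Player 1 chooses.

Each group of $n$ consecutive blocks is meant to spell $\#$ followed by a configuration. The bits $e(B)$ and $o(B)$ of the block that carries the head select the transition. Thus there is a function $f$, depending only on $M$, that maps three consecutive blocks to the symbol that replaces the middle one in the next configuration. It returns $\#$ if the middle symbol is $\#$, and is arbitrary on triples that cannot occur.

Let $C_0$ be the initial configuration, of length $n-1$. Block $B_p$ is *correct* if

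- $p\le n+1$ and $a(B_p)$ is the $p$th symbol of $\#C_0\#$, or
- $p>n+1$ and $a(B_p)=f(B_{p-n-1},B_{p-n},B_{p-n+1})$.

A sequence of correct blocks spells a prefix of a computation of $M$ on $x$.

**The automaton.** The *main cycle* has states $s_0,\dots,s_{\beta-1}$, and $s_0$ is initial. It goes from $s_0$ to $s_1$ on letter 0 only. For $i\ge1$, it goes from $s_i$ to $s_{(i+1)\bmod\beta}$ on both letters.

For a pattern $\pi\in\{0,1,?\}^L$, a *track* for $\pi$ has states $q_0,\dots,q_{L+1}$. For $1\le i\le L$, it goes from $q_{i-1}$ to $q_i$ on the letters that match $\pi_i$, where $?$ matches both letters. The states $q_L,q_{L+1}$ form its *sink* and lead to each other on both letters. We add two kinds of tracks.

- For all $B,B',B'',B'''\in\{0,1\}^\beta$ with $a(B''')\ne f(B,B',B'')$, add a track for $BB'B''\,?^{(n-2)\beta}B'''$. Identify its first state with $s_0$.
- For every $B\in\{0,1\}^\beta$, add a track for $?^{n\beta}B$. For $1\le p\le n+1$, make its state $q_{(n+1-p)\beta}$ initial if $a(B)$ differs from the $p$th symbol of $\#C_0\#$.

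States with even index belong to $P_0$, and the others to $P_1$. There are constantly many tracks, each of size $O(n)$.

To see that the automaton is thin, list the states other than $s_0$, first along the main cycle and then track by track. Every transition joins two consecutive states of this list, or joins $s_0$ to a state of the list. For each state $q$ in turn, output the following bags:

- the bag $\{s_0,q\}$;
- a bag $\{s_0,q,\tau\}$ for every transition $\tau$ between $s_0$ and $q$;
- a bag $\{s_0,q,q',\tau\}$ for every transition $\tau$ between $q$ and the next state $q'$.

This is a path decomposition with bags of size at most four.

**Correctness.** For (1), Player 0 always writes a correct block and follows a winning existential strategy in the blocks that carry the head. Runs visit $s_0$ only at block boundaries. So a run can reach a sink only if some block is incorrect, which never happens.

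Eventually an accepting symbol is written, and its first bit ends the run on the main cycle. After that no run enters a track. All runs still inside the tracks die within $n+2$ blocks.

For (2), Player 1 follows the universal strategy as long as all blocks are correct. If the first $\ell n$ blocks are correct, none of them is accepting, so the run on the main cycle survives them.

Otherwise, let $B_p$ be the first incorrect block. No earlier block is accepting. If $p\le n+1$, a run from an initial state on the track for $?^{n\beta}B_p$ reaches the sink. If $p>n+1$, a run stays on the main cycle until block $p-n-1$ begins. It then follows the track for
$$B_{p-n-1}B_{p-n}B_{p-n+1}\,?^{(n-2)\beta}B_p$$
to its sink. In both cases this run never dies. ∎

## 4 From automata to graphs

We now prove the main technical result.

**Theorem 3.** *Fix $k\ge8$. From a thin automaton $\mathcal A$ one can construct in polynomial time a graph $G$ of diameter two, by adding fewer than $2^{k+1}$ vertices and edges incident with them to $H(\mathcal A)$, such that the following holds.*

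1. *If Player 0 wins the mortality game, then $\zeta(G)=k$. Otherwise $\zeta(G)=k+1$.*
2. *If Player 1 survives $\ell$ letters, then $k$ cops cannot guarantee a win within $\ell$ rounds.*
3. *With $k+1$ cops, the game is won within $|G|$ rounds.*

The proof occupies the remainder of this section. Let $H=H(\mathcal A)$.

### 4.1 Informal description

During the simulation, the robber's cell consists of the current set of states or transitions together with one *control* vertex. The control is adjacent to a large clique. To tell the vertices of this clique apart, the cops must probe $k-1$ prescribed *beacons* and one *mask*. Their only freedom is the choice of the mask.

The mask splits the part of the territory that lies in $H$. The vertices that correspond to the next step of the automaton remain in a cell with a control. All other vertices of $H$, including those reached by staying or by moving backwards, fall into cells without a control. If the robber chooses such a cell, the clique is out of his immediate reach. This releases four cops, and four cops are enough to sweep $H$.

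If the set of states becomes empty, the control is alone in its cell and gives the robber no refuge. If the cops deviate, the robber can restart the simulation.

Some ingredients have precedents. Binary adjacency codes are a standard device for the metric dimension [10]. A restart mechanism appears in the hardness proof for the classical game [11]. The sweep is the argument behind the path-width bound of [5].

### 4.2 Masks

We first express the mortality game in terms of neighborhoods in $H$. Partition $V(H)$ into five sets:

- $V_0=P_0$ and $V_2=P_1$;
- $V_1$ is the set of transitions leaving $P_0$;
- $V_3$ and $V_4$ are the sets of transitions leaving $P_1$ with letter 0 and letter 1, respectively.

There are six *masks*. Each mask $m$ has an associated set $X(m)\subseteq V(H)$.

| mask | phase | $X(m)$ |
|---|---|---|
| $m_0^e$, for $e\in\{0,1\}$ | 0 | the transitions in $V_1$ with letter $e$ |
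| $m_1$ | 1 | $V_2$ |
| $m_2$ | 2 | $V_3\cup V_4$ |
| $m_3$ | 3 | $V_0$ |
| $m_*$ | none | $\emptyset$ |

The *mask game* starts in a position $\bot$ of phase 3. Its other positions are the nonempty sets $D\subseteq V_i$, and such a position has phase $\min(i,3)$. Put $\Gamma(\bot)=I$ and $\Gamma(D)=N_H[D]$ otherwise.

In position $D$, Player 0 chooses a mask $m$ of the same phase. Player 1 must then move to a nonempty set of the form
$$\Gamma(D)\cap X(m)\cap V_i.$$
Player 0 wins if there is no such set.

**Lemma 4.** *If Player 0 wins the mortality game, he wins the mask game. If Player 1 survives $\ell$ letters, he can ensure that he makes at least $\ell$ moves in the mask game.*

*Proof.* The first move leads from $\bot$ to $I$. From a set $D\subseteq P_0$, the mask $m_0^e$ leads to the transitions with letter $e$ that leave $D$. The mask $m_1$ then leads to their targets, that is, to $De$. After $m_2$, Player 1 chooses a letter $o$ and moves to the transitions with letter $o$ that leave $De$. Finally, $m_3$ leads to $Deo$.

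So each letter corresponds to two moves. Player 1 is stuck exactly when the letter of Player 0, or both of his own letters, would make the set of states empty. ∎

### 4.3 The graph

Besides $V(H)$, the graph $G$ has the following vertices:

- the *beacons* $b_1,\dots,b_{k-1}$ and the six masks;
- the *controls* $c_0,\dots,c_4$;
- the *phase pairs* $\{t_j,t_j'\}$ for $0\le j\le3$, whose union we call $T$;
- the *restart pair* $Z=\{z,z'\}$;
- a vertex $u$ and a set $Q$, described below.

Every vertex other than a beacon receives a *code* in $\{0,1\}^{k-1}$. The first four bits form its *head*, and the remaining $k-5\ge3$ bits form its *tail*. We assign codes to groups of vertices as follows.

- The five groups $V_i\cup\{c_i\}$, the six individual masks and the group $Z$ receive the all-zero tail. They receive twelve distinct heads, all different from $1111$.
- The four phase pairs receive the all-one tail and four distinct heads, all different from $1111$.
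- The vertex $u$ receives the all-one code.
- The set $Q$ consists of all vectors in $\{0,1\}^k$ whose coordinates $5,\dots,k-1$ are not all equal. The code of such a vector is its first $k-1$ coordinates.

Thus each code with a non-constant tail belongs to exactly two vertices, both in $Q$. In total we have added $2^k+k-43<2^{k+1}$ vertices.

The edges of $G$ are exactly the following.

**(E1)** All edges of $H$ are present, and $u$ is adjacent to every other vertex.

**(E2)** The beacon $b_h$ is adjacent to every vertex whose code has a 1 in position $h$.

**(E3)** The sets $Q\cup T$ and $Q\cup Z\cup\{c_0,\dots,c_4\}$ are cliques.

**(E4)** The control $c_i$ is adjacent to $t_j$ and $t_j'$ for $j=\min(i,3)$. Both $z$ and $z'$ are adjacent to $t_0,t_1,t_2,t_3$ and $t_3'$. The vertex $z$ is adjacent to all states in $I$.

**(E5)** Every mask $m$ is adjacent to all vertices of $X(m)$, to all controls, and to all vertices of $Q$ with last coordinate 1. A mask of phase $j$ is also adjacent to $t_j$ and $z$. The mask $m_*$ is also adjacent to $t_0,t_1,t_2,t_3$.

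Because of $u$, the diameter is two. So a probe reveals exactly whether the robber is on the probed vertex, adjacent to it, or neither.

For a position $D$ of the mask game, define $\widehat D=Z$ if $D=\bot$, and $\widehat D=\{c_i\}\cup D$ if $D\subseteq V_i$. In both cases $|\widehat D|\ge2$.

**Lemma 5.** *Let $D$ be a position of phase $j$ and let $K=N_G[\widehat D]$. Then:*

1. *$K$ contains $Q$, $Z$ and all controls;*
2. *$K\cap V(H)=\Gamma(D)$;*
3. *$\{t_j,t_j'\}$ is the only phase pair that is entirely contained in $K$.*

*Proof.* Part (1) follows from (E3). For (2), controls have no neighbors in $H$, and the neighbors of $Z$ in $H$ are the initial states. For (3), vertices of $H$ have no neighbors in $T$, so (E4) describes $K\cap T$. ∎

### 4.4 What a probe set reveals

Call a probe set *proper* if it has the form $S_m=\{b_1,\dots,b_{k-1},m\}$ for a mask $m$.

**Lemma 6.** *If $|S|\le k$ and $S$ is not proper, then two vertices of $Q$ lie in the same class of $S$.*

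*Proof.* Put $Y_h=\{b_h\}$ for $h<k$, and let $Y_k$ be the set of masks. These $k$ sets are disjoint. Since $S$ is not proper, it misses some $Y_h$.

Consider the pairs of vertices of $Q$ that differ exactly in coordinate $h$. These pairs are pairwise disjoint. Their number is $32(2^{k-6}-2)$ if $5\le h\le k-1$, and $16(2^{k-5}-2)$ otherwise. Both numbers exceed $k$ for $k\ge8$, so some such pair $\{v,v'\}$ is disjoint from $S$.

It remains to check that every vertex outside $Y_h\cup\{v,v'\}$ is adjacent to both of $v,v'$ or to neither. For beacons and masks this follows from (E2) and (E5). Vertices of $H$ are adjacent to neither, and all remaining vertices are adjacent to both. ∎

**Lemma 7.** *The classes of $S_m$ are the nonempty sets in the following list, together with singletons for all remaining vertices:*

- *(a) $\{c_i\}\cup(V_i\cap X(m))$, for $0\le i\le4$;*
- *(b) $V_i\setminus X(m)$, for $0\le i\le 4$;*
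- *(c) $\{t_j,t_j'\}$, if $m$ has a phase and this phase differs from $j$;*
- *(d) $Z$, if $m=m_*$.*

*Proof.* Probed vertices form singleton classes. Two other vertices lie in the same class exactly if they have the same code and the same adjacency to $m$.

The masks and $u$ have codes of their own. Two vertices of $Q$ with the same code are separated by $m$. The remaining groups are $V_i\cup\{c_i\}$, the phase pairs and $Z$. By (E5), the mask $m$ splits them as stated. ∎

### 4.5 The strategy of the cops

The next lemma is where we use that the automaton is thin.

**Lemma 8.** *If the robber chooses a cell contained in $V(H)$, then eight cops win within $|H|$ further rounds.*

*Proof.* All vertices of $H$ have the all-zero tail. Hence
$$N_G[V(H)]\subseteq V(H)\cup R,$$
where $R$ consists of $b_1,\dots,b_4$, the masks, $z$ and $u$.

The masks, $z$ and $u$ have pairwise distinct heads, and none of these heads occurs in $H$. So if the territory is contained in $V(H)\cup R$ and the cops probe $b_1,\dots,b_4$, then every cell that meets $R$ is a singleton.

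Let $W_1,\dots,W_r$ be a path decomposition of $H$ with $r\le|H|$ and bags of size at most four. In the $j$th round the cops probe $W_j\cup\{b_1,\dots,b_4\}$. We claim that after this round either the robber has been located, or his cell is contained in
$$V(H)\setminus(W_1\cup\dots\cup W_j).$$

This holds for $j=0$. Suppose that it holds for a cell $C$ after round $j<r$, and let $v\in N_H[C]$ lie in $W_1\cup\dots\cup W_j$. Then $v$ shares a bag with a vertex of $C$, and this bag has index greater than $j$. Therefore $v\in W_{j+1}$, and $v$ is probed in the next round. The claim follows for $j+1$.

For $j=r$ the displayed set is empty, so the robber has been located. ∎

**Lemma 9.** *If Player 0 wins the mask game, then $k$ cops win on $G$.*

*Proof.* The cops begin with $S_{m_*}$. Since $X(m_*)=\emptyset$, Lemma 7 shows that every cell with at least two vertices is contained in $V(H)$ or equals $Z$. In the first case they win by Lemma 8. In the second case the cell is $\widehat\bot$.

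Suppose now that the last cell is $\widehat D$, where $D$ was reached in a play consistent with a fixed winning strategy of Player 0. Let $m$ be the mask that this strategy prescribes. The cops probe $S_m$.

No cell of type (d) arises, because $m\ne m_*$. By Lemma 5(3), the territory contains no complete pair of type (c). A cell of type (b) lets the cops win by Lemma 8.

By Lemma 5(1) and (2), a cell of type (a) has the form $\{c_i\}\cup D'$ with
$$D'=\Gamma(D)\cap X(m)\cap V_i.$$
If $D'=\emptyset$, the robber is located. Otherwise the cell is $\widehat{D'}$, and $D'$ is a legal answer of Player 1. The play of the mask game is finite, so the cops win. ∎

### 4.6 The strategy of the robber

**Lemma 10.** *Suppose that Player 1 has a strategy $\sigma$ that ensures at least $\ell\le\infty$ moves in the mask game. Then the robber can avoid being located by $k$ cops during the first $\ell$ rounds.*

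*Proof.* Call a territory *full* if it contains $Q\cup T\cup Z$. By (E3) and (E4), if a cell contains a vertex of $Q$ or some $t_j$, then the next territory is full. The robber maintains the following invariant.

**(Inv)** The territory $K$ is full, or $K\supseteq N_G[\widehat D]$ for some position $D$. In the latter case, $D$ is reached by a play consistent with $\sigma$ whose number of moves is at most the number of rounds played so far.

The initial territory is full. Under (Inv) we always have $Q\cup Z\subseteq K$, by Lemma 5(1). Consider one of the first $\ell$ rounds, with probe set $S$.

*Case 1: $S$ is not proper.* By Lemma 6, some cell contains two vertices of $Q$. The robber chooses it, and the next territory is full.

*Case 2: $S=S_{m_*}$.* By Lemma 7(d), the set $Z$ is a cell. The robber chooses it, and (Inv) holds with $D=\bot$.

*Case 3: $S=S_m$ for a mask of phase $j$, and $K$ contains a phase pair with an index other than $j$.* By Lemma 7(c), that pair is a cell. The robber chooses it, and the next territory is full.

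*Case 4: $S=S_m$ for a mask of phase $j$, and $K$ contains no phase pair with an index other than $j$.* Then $K$ is not full, so $K\supseteq N_G[\widehat D]$ for a position $D$ as in (Inv). By Lemma 5(3), the phase of $D$ is $j$. Hence $m$ is a legal choice in the mask game.

Fewer than $\ell$ moves have been made, so $\sigma$ answers with a nonempty set $D'=\Gamma(D)\cap X(m)\cap V_i$. By Lemma 5 we have $\widehat{D'}\subseteq K$, and by Lemma 7(a) this set lies in a single class. The robber chooses the cell containing $\widehat{D'}$, and (Inv) holds with $D'$.

In every case the chosen cell has at least two vertices. ∎

*Proof of Theorem 3.* Part (2) follows from Lemmas 4 and 10.

For (3), the cops first probe $S_{m_*}\cup\{z\}$. By Lemma 7, every cell with at least two vertices is then contained in $V(H)$. By Lemma 8 they win within $1+|H|\le|G|$ rounds.

For (1), note that fewer than $k$ cops can never choose a proper set. By Lemma 6, the robber can then keep the clique $Q$ in his territory forever, so $\zeta(G)\ge k$. If Player 0 wins, Lemmas 4 and 9 give $\zeta(G)=k$. Otherwise Player 1 survives forever, and parts (2) and (3) give $\zeta(G)=k+1$. ∎

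## 5 Complexity and capture time

Adding the new vertices to every bag of a path decomposition of $H$ shows that $G$ has path-width less than $2^{k+1}+3$. Let $\mathcal C_k$ be the class of graphs of diameter two that satisfy this bound.

**Theorem 11.** *For every fixed $k\ge8$, deciding whether $\zeta(G)\le k$ is EXPTIME-complete, even for $G\in\mathcal C_k$. Moreover, there is an $\varepsilon>0$ such that no deterministic algorithm decides this on $\mathcal C_k$ in time $O(2^{\varepsilon|G|})$. The problem is also EXPTIME-complete when $k$ is part of the input.*

*Proof.* Membership follows from Lemma 1, whether or not $k$ is fixed.

Every language in EXPTIME is accepted by an alternating machine with a polynomial space bound. Theorems 2 and 3 map an input $x$ in polynomial time to a graph $G\in\mathcal C_k$ such that $\zeta(G)\le k$ exactly if $x$ is accepted.

For the time bound, the time hierarchy theorem gives a language that is decidable in time $2^{O(|x|)}$ but not in time $O(2^{|x|})$. An alternating machine accepts it in linear space. For this machine the reduction yields $|G|\le c|x|$ for some constant $c$ and all nonempty $x$. An algorithm with running time $O(2^{|G|/(2c)})$ would then decide the language in time $O(2^{|x|})$, a contradiction. ∎

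**Theorem 12.** *For every $k\ge8$ there are $\varepsilon>0$ and arbitrarily large graphs $G\in\mathcal C_k$ with $\zeta(G)=k$ whose capture time is at least $2^{\varepsilon|G|}$. On the same graphs, $k+1$ cops win within $|G|$ rounds. In particular, the localization capture time conjecture is false.*

*Proof.* Let $M$ be a deterministic machine that receives $j$ zeros between two end markers, counts through all $j$-bit numbers in place, and then accepts. It uses $j+2$ cells, and its first $2^j$ configurations are non-accepting.

Theorem 2 gives a thin automaton of size $O(j)$ on which Player 0 wins, while Player 1 survives $2^j$ letters. Theorem 3 gives a graph $G\in\mathcal C_k$ with $|G|=O(j)$ and $\zeta(G)=k$, on which $k$ cops need more than $2^j$ rounds. The claim about $k+1$ cops is Theorem 3(3). ∎

By Lemma 1, the exponential bounds in both theorems are optimal up to the value of $\varepsilon$.

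## 6 Discussion and future work

We have shown that the powerset construction is essentially optimal for the localization game, both as an algorithm and as a bound on the length of a play. This differs from the classical game with a visible robber, where fixing the number of cops makes the problem tractable. Bounding the path-width bounds the localization number, but does not make it easier to compute. In our reduction, the small path-width is what allows the cops to win whenever the robber leaves the simulation.

Our proof does not cover $k\le7$. The constant eight comes from the sweep, where four cops watch the added vertices and four move along the path decomposition. We have not tried to optimize it, but the case of a single cop seems to require a different construction.

Our graphs have vertices of large degree and contain a large clique, so planar graphs and graphs of bounded degree remain open. Finally, one additional cop always wins on them in linear time. It would be interesting to know whether approximating $\zeta$ is EXPTIME-hard as well, and whether $O(\zeta(G))$ cops always win within polynomially many rounds.
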